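\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tb}{\tilde\beta}

\title{\normalsize\bfseries QUANTILE REGRESSION WITH CLUSTER-LEVEL FIXED EFFECTS\\ UNDER ARBITRARY WITHIN-CLUSTER DEPENDENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study linear quantile regression with an additive fixed effect for every cluster when nothing is assumed about the dependence inside clusters. Two observations per cluster point identify the entire coefficient function, provided one regressor is continuous and its slope varies across quantiles without repeating itself. The proof rests on a substitute for differencing that also yields a consistent estimator and uniformly valid wild bootstrap confidence bands. Over a Lipschitz class with a monotone slope, both attain the sup-norm rate $\log\log n/\log n$, where $n$ is the number of clusters. This rate is minimax optimal no matter how large the clusters are. Finite-dimensional specifications are estimable at rate $\sqrt n$. If the effects may vary freely with the quantile, identification can fail at every finite cluster size.

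\medskip\noindent\emph{JEL classification}: C14, C21, C23\\
\emph{Keywords}: quantile regression, fixed effects, clustered data, identification, bootstrap, minimax rate
\end{abstract}

\section{Introduction}

Empirical work with grouped data routinely includes a fixed effect for each group and also allows the errors within a group to be dependent in an unknown way. In mean regression the two practices are compatible, because differencing removes the effect whatever the dependence is. In quantile regression (QR) they have not been. Hagemann (2017) develops bootstrap inference on the QR process under arbitrary within-cluster dependence, but has to exclude cluster-level fixed effects. He ends by asking how such effects can be brought into a framework with many small clusters. This paper answers that question for additive effects and shows that unrestricted quantile-specific effects cannot be accommodated.

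The model is that of Koenker (2004). Observation $k$ in cluster $i$ satisfies
\begin{equation}\label{eq:model}
Y_{ik}=\eta_i+X_{ik}^\top\beta(U_{ik}),
\end{equation}
where the rank $U_{ik}$ is uniform on $(0,1)$ given the effect $\eta_i$ and the regressors $X_i$ of the cluster. Neither the joint distribution of the ranks nor the relation between $\eta_i$ and $X_i$ is restricted. The difference $Y_{i1}-Y_{i2}$ is of little use, since its distribution depends on the unknown copula of the ranks. My starting point is to add simulated errors crosswise instead. If $V$ is uniform and independent of everything else, then
\begin{equation}\label{eq:swap}
Y_{i1}+X_{i2}^\top\beta(V)\ \overset{d}{=}\ Y_{i2}+X_{i1}^\top\beta(V)\qquad\text{given }X_i.
\end{equation}
Indeed, each side is $\eta_i$ plus two independent errors, one drawn at $X_{i1}$ and one at $X_{i2}$. Only marginal distributions enter this identity.

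I prove four results. First, \eqref{eq:swap} determines the whole function $\tau\mapsto\beta(\tau)$ if one regressor is continuous and its slope satisfies a weak non-repetition condition (Theorem \ref{th:id}). The other regressors may be discrete, and the effects need no moments. Second, \eqref{eq:swap} leads to a consistent estimator and to wild bootstrap confidence sets that are valid whether or not $\beta$ is identified (Theorems \ref{th:boot} and \ref{th:par}). In finite-dimensional specifications, such as location-scale models, the estimator is asymptotically normal at rate $\sqrt n$. Third, over a Lipschitz class the minimax rate is exactly $\log\log n/\log n$, and both the estimator and the bands attain it (Theorem \ref{th:rate}). The lower bound holds for all cluster sizes. In this worst-case sense, two observations per cluster are as good as any number. Fourth, if $\eta_i$ is replaced by an unrestricted function $\eta_i(\tau)$, clusters of size $c$ identify the first $c-1$ moments of the slope but in general not the next (Theorem \ref{th:spec}).

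Earlier point identification results for quantile-varying slopes mostly restrict the dependence. One literature lets the clusters grow and assumes independence or weak dependence within them; see Kato, Galvao, and Montes-Rojas (2012), Galvao, Gu, and Volgushev (2020), and most recently Chiang and Wu (2026) and Arellano, Higgins, and Weidner (2026). For small clusters, Canay (2011) identifies \eqref{eq:model} by deconvolution when the errors are conditionally independent. Ponomareva (2011) gives a moment-based argument which, as far as I am aware, also uses independent ranks. Arellano and Bonhomme (2016) treat non-additive effects under conditional independence and completeness conditions.

Less is known when the dependence is unrestricted. Rosen (2012) shows that a quantile restriction given the regressors alone has no identifying power. Khan and Tamer (2026a) condition on the effect as well and characterize the identified set at one or two quantiles. They obtain point identification when unbounded regressor variation meets bounded residuals, and leave inference open. Khan and Tamer (2026b) estimate slopes at rate $\sqrt n$ under stationary errors, which they show forces the slopes to be constant in $\tau$. Chernozhukov et al.\ (2015) identify quantile derivatives for units whose regressors do not change. What I add to this setting is the use of all quantiles at once. To my knowledge, Theorem \ref{th:id} is the first to identify the coefficient function in \eqref{eq:model} with bounded regressors and unrestricted dependence.

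Several ideas used below come from elsewhere. Hausman et al.\ (2021) separate a linear QR model from an additive measurement error by means of a continuous regressor with a monotone coefficient. Their error is independent of the regressors, whereas $\eta_i$ may depend on them arbitrarily. Recovering a coefficient distribution from regressor variation goes back at least to Beran and Hall (1992). Identity \eqref{eq:swap} is in the spirit of functional differencing (Bonhomme 2012). I turn it into an estimator with the exponential instruments of Bierens (1982), as in the continuum-of-moments approach of Carrasco and Florens (2000). The rate $\log\log n/\log n$, and moment matching as a route to it, are familiar from Gaussian deconvolution (Meister 2007; Wu and Yang 2020).

Section \ref{s:model} presents the model and the identification results. Section \ref{s:boot} treats estimation, bootstrap inference, and optimality, and Section \ref{s:conc} concludes. All proofs are in the appendix.

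I write $|\cdot|$ for the Euclidean norm, $|f|_\infty=\sup_\tau|f(\tau)|$, $\int f=\int_0^1f(\tau)\,d\tau$, $\ii$ for the imaginary unit, and $\leadsto$ for convergence in distribution. Throughout, $U$ and $V$ are independent and uniform on $(0,1)$.

\section{Quantile Regression with Cluster-Level Fixed Effects}\label{s:model}

There are $n$ clusters. Cluster $i$ has $c_i\ge2$ observations $(Y_{ik},X_{ik})$ and an unobserved effect $\eta_i\in\R$. The cluster size may be random and need not be bounded. I collect the outcomes in $Y_i$, and the regressors and $c_i$ in $X_i$.

\begin{assumption}\label{as:data}
The clusters $(Y_i,X_i,\eta_i)$, $1\le i\le n$, are independent.
\end{assumption}

Write $X_{ik}=(1,S_{ik},Z_{ik}^\top)^\top\in\R^d$, where the scalar $S_{ik}$ will be the continuous regressor. Split $\beta=(\beta_0,b,\gamma^\top)^\top$ accordingly. The regressors take values in $\mathcal X=\{1\}\times[-1,1]\times\mathcal Z$ with $\mathcal Z$ compact; $Z_{ik}$ is absent if $d=2$. Let $\B$ be the set of continuous $\beta\colon(0,1)\to\R^d$ such that $\tau\mapsto x^\top\beta(\tau)$ is nondecreasing for every $x\in\mathcal X$, $\int e^{\varepsilon|\beta|}<\infty$ for some $\varepsilon>0$, and $\int\beta_0=0$. The last condition only fixes the location of the effects.

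\begin{assumption}\label{as:model}
There is a $\beta\in\B$ such that, for all $i$ and $k\le c_i$, the quantile function of $Y_{ik}$ conditional on $(X_i,\eta_i)$ is $\tau\mapsto\eta_i+X_{ik}^\top\beta(\tau)$, $\tau\in(0,1)$.
\end{assumption}

\begin{remarks}
(i) This is model \eqref{eq:model}. The copula of the ranks may depend on $X_i$, $\eta_i$, and $i$. Bounded regressors are not restrictive, since observations can be discarded on the basis of $X_i$.

(ii) The usual fixed effects QR estimator fails under these assumptions even with large clusters. Let $d=2$ and $U_{ik}=U_i$, and let the $S_{ik}$ be iid, symmetric, and independent of $U_i$. After the effects are profiled out, the expected check function objective at slope $t$ is proportional to $\E|b(U)-t|$. It is minimized by the median of $b(U)$ for every $\tau$ and every cluster size.
\end{remarks}

The next assumption requires variation within clusters. Draw $i$ uniformly from $\{1,\dots,n\}$ and then a pair $k<l$ uniformly from cluster $i$. Let $\Pi_n$ be the distribution of $(X_{ik},X_{il})$.

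\begin{assumption}\label{as:design}
$\Pi_n\ge\kappa\Pi_0$ for some $\kappa>0$ and some distribution $\Pi_0$ on $\mathcal X^2$ with the following properties. The pair $(S_1,S_2)$ is uniform on a nondegenerate rectangle $\mathcal S_1\times\mathcal S_2$ and independent of $(Z_1,Z_2)$, and $\E(Z_1-Z_2)(Z_1-Z_2)^\top$ is positive definite.
\end{assumption}

Only a component of the actual design has to look like $\Pi_0$. The rectangle need not meet the diagonal, and $Z$ may contain treatment and time dummies.

The last assumption concerns the slope on $S$. For $z\in\mathcal Z$, let $a_z=\beta_0+z^\top\gamma$ and let $I_z$ be the closure of the range of $a_z$. Since $a_z+b$ and $a_z-b$ are both nondecreasing,
\begin{equation}\label{eq:lip}
|b(\tau)-b(\tau')|\le|a_z(\tau)-a_z(\tau')|.
\end{equation}
Hence $b=h_z\circ a_z$ for a $1$-Lipschitz function $h_z$ on the interval $I_z$. Say that $h_z$ has \emph{period} $p>0$ if $I_z$ contains two points at distance $p$ and $h_z(y+p)=h_z(y)$ whenever $y,y+p\in I_z$. I extend $\beta$ to an endpoint of $(0,1)$ whenever it has a finite limit there.

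\begin{assumption}\label{as:slope}
\textup{(i)} There is a $\tau_0\in[0,1]$ at which $\beta$ is defined such that $b(\tau_j)\to b(\tau_0)$ implies $\tau_j\to\tau_0$. \textup{(ii)} None of the functions $h_z$ has a period.
\end{assumption}

Part (i) says that the slope takes at least one of its values only once. It holds, for instance, if $\beta$ is continuous on $[0,1]$ and $b$ has a unique maximizer or minimizer. Both parts hold if $b$ is strictly monotone. When the errors have unbounded support, (ii) follows from (i), because a period would make $b$ take the value $b(\tau_0)$ a second time.

I now express \eqref{eq:swap} as a moment condition. For $\tb\in\B$, let $\varphi_{\tb}(\xi\mid x)=\int e^{\ii\xi x^\top\tb}$. For $(\xi,w_1,w_2)\in\Xi:=[-1,1]\times[-1,1]^d\times[-1,1]^d$, define
\[
g_i(\tb)(\xi,w_1,w_2)=\binom{c_i}{2}^{-1}\sum_{k<l}e^{\ii(w_1^\top X_{ik}+w_2^\top X_{il})}\Bigl(e^{\ii\xi Y_{ik}}\varphi_{\tb}(\xi\mid X_{il})-e^{\ii\xi Y_{il}}\varphi_{\tb}(\xi\mid X_{ik})\Bigr),
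\]
and put $\mu_n(\tb)=n^{-1}\sum_{i=1}^n\E g_i(\tb)$. Assumption \ref{as:model} gives
\begin{equation}\label{eq:cf}
\E(e^{\ii\xi Y_{ik}}\mid X_i,\eta_i)=e^{\ii\xi\eta_i}\varphi_\beta(\xi\mid X_{ik}),
\end{equation}
so $\E g_i(\beta)=0$ for every $i$. The first main result is the converse.

\begin{theorem}\label{th:id}
Suppose Assumptions \ref{as:model}--\ref{as:slope} hold. Then $\beta$ is the only $\tb\in\B$ with $\mu_n(\tb)=0$. In particular, $\beta$ is point identified in $\B$ by the marginal distributions of the $(X_i,Y_{ik})$, even if $c_i\equiv2$.
\end{theorem}

\begin{remarks}
(i) Assumption \ref{as:slope} is imposed only on the true function and not on its competitors. Without it, the proof still identifies the distribution of $b(U)$, and hence whether the slope varies at all.

(ii) The continuous regressor cannot simply be dropped. Let the only regressor be $x\in\{0,1\}$, with $\mathrm N(0,1+x)$ errors and independent standard normal effects. The slope is $\sqrt2-1$ times the standard normal quantile function. Counting the effect as part of the error gives the same data and changes this factor to $\sqrt3-\sqrt2$.

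(iii) If $d=2$ and Assumption \ref{as:slope}(i) holds, then part (ii) is necessary for identification under all distributions of the effects. Suppose $h$ has period $p$. Let $\eta_i=\tilde\eta_i+K_i$, where $K_i$ is uniform on $\{0,p\}$ and independent of everything else. The support of $(\beta_0(U)+K_i,b(U))$ is the graph of a $1$-Lipschitz function $\tilde h$ over the interval $I\cup(I+p)$. Let $\tilde\beta_0$ be the quantile function of $\beta_0(U)+K_i$ and let $\tilde b=\tilde h\circ\tilde\beta_0$. After centering $\tilde\beta_0$, the same data satisfy Assumption \ref{as:model} with $\tb$. But $\tilde b\ne b$, because $\tilde b$ takes the value $b(\tau_0)$ twice.

(iv) If the rank condition in Assumption \ref{as:design} is replaced by a nonsingular variance of $Z_1$, Step 3 of the proof still identifies $b$ and all differences $\gamma(\tau)-\gamma(\tau')$. Thus, even for a regressor that is constant within clusters, the fixed effects absorb only the level of its coefficient function.
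\end{remarks}

The literature on large clusters often allows a separate effect at every quantile. The next theorem shows that small clusters cannot support this generality, even when all conditional quantiles are linear.

\begin{theorem}\label{th:spec}
Let $d=2$ and $c_i\equiv c$, and let $S_{i1},\dots,S_{ic}$ be distinct almost surely. Suppose the quantile function of $Y_{ik}$ given $X_i$ and a random function $\eta_i(\cdot)$ is $\tau\mapsto\eta_i(\tau)+S_{ik}b(\tau)$, where $b$ and $\eta_i(\cdot)$ are bounded by a constant.
\begin{compactenum}[\upshape(i)]
\item The moments $\int b^j$, $1\le j\le c-1$, are identified.
\item For every $c$ and every distribution of the regressors, there are two such specifications that give the same distribution to $(Y_i,X_i)$ and have smooth, strictly increasing slopes with different values of $\int b^c$.
\end{compactenum}
\end{theorem}

Further restrictions can restore identification with non-additive effects; see Ponomareva (2011) and Arellano and Bonhomme (2016).

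\section{Bootstrap Algorithms for Cluster-Robust Inference}\label{s:boot}

I view $g_i(\tb)$ as an element of the real Hilbert space of square integrable complex functions on $\Xi$. The inner product is $\langle f,f'\rangle=\operatorname{Re}\int_\Xi f\overline{f'}$, taken with respect to the uniform distribution, and the norm is $\|\cdot\|$. Note that $\|g_i(\tb)\|\le2$. Let $\bar g_n=n^{-1}\sum_{i=1}^ng_i$. Given a parameter set $\B_0\subset\B$, the estimator is a measurable choice of
\[
\hat\beta_n\in\operatorname*{arg\,min}_{\tb\in\B_0}\|\bar g_n(\tb)\|.
\]
It uses no bandwidth and does not estimate the effects or their distribution.

For inference I perturb the moment functions at the cluster level, as Hagemann (2017) does with the QR gradient. Let $W_1,\dots,W_n$ be iid with mean zero and variance one, independent of the data. Fix a level $\alpha\in(0,1)$ and a tolerance $\epsilon\ge0$.

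\begin{algorithm}[Wild bootstrap confidence bands]\label{al:set}\leavevmode
\begin{compactenum}
\item For $\tb\in\B_0$, compute $K_n(\tb)=\sqrt n\,\|\bar g_n(\tb)\|$.
\item Let $q_n(\tb)$ be the $1-\alpha$ quantile, given the data, of $K_n^*(\tb)=\|n^{-1/2}\sum_{i=1}^nW_ig_i(\tb)\|$.
\item Form the set $C_n=\{\tb\in\B_0:K_n(\tb)\le q_n(\tb)+\epsilon\}$. The band for a coefficient is its pointwise range over $C_n$.
\end{compactenum}
\end{algorithm}

The following theorem allows the distribution of the data, including $\beta$, to change with $n$. Its conclusions are therefore uniform.

\begin{theorem}\label{th:boot}
Suppose Assumptions \ref{as:data} and \ref{as:model} hold with $\beta\in\B_0$, and that $\int|\beta|$ and $\max_i\E|\eta_i|$ are bounded in $n$.
\begin{compactenum}[\upshape(i)]
\item If $\epsilon>0$, then $\liminf_n\Prob(\beta\in C_n)\ge1-\alpha$.
\item If $\epsilon=0$ and $\liminf_nn^{-1}\sum_{i=1}^n\E\|g_i(\beta)\|^2>0$, then $\Prob(\beta\in C_n)\to1-\alpha$.
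\end{compactenum}
\end{theorem}

Neither Assumption \ref{as:design} nor Assumption \ref{as:slope} is needed here. If identification is weak or fails, the bands are wide but still valid.

I turn to accuracy. For $L\ge1$, let $\B_L$ consist of all $\beta\in\B$ such that $|\beta|_\infty\le L$ and
\[
|\beta(\tau)-\beta(\tau')|\le L|\tau-\tau'|,\qquad|b(\tau)-b(\tau')|\ge|\tau-\tau'|/L\qquad\text{for all }\tau,\tau'.
\]
The slope $b$ may be increasing or decreasing. The set $\B_L$ is compact in the sup-norm. Fix $\kappa$, $\Pi_0$, and $M>0$. Let $\mathcal P_n$ be the set of distributions that satisfy Assumptions \ref{as:data}--\ref{as:design} with $\beta\in\B_L$ and $\E(|\eta_i|\mid X_i)\le M$ for all $i$. Put $r_n=\log\log n/\log n$.

\begin{theorem}\label{th:rate}
There is a constant $C$, not depending on $n$ or the cluster sizes, such that the following holds for all large $n$.
\begin{compactenum}[\upshape(i)]
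\item If $\B_0=\B_L$, then
\[
\sup_{\mathcal P_n}\E|\hat\beta_n-\beta|_\infty\le Cr_n\qquad\text{and}\qquad\sup_{\mathcal P_n}\Prob\Bigl(\sup_{\tb\in C_n}|\tb-\beta|_\infty>Cr_n\Bigr)\le Cn^{-1/2}.
\]
\item Let $L\ge11$ and $M\ge1$. Fix any distribution of the cluster sizes and regressors that is allowed in $\mathcal P_n$. Then $\mathcal P_n$ has two members with this distribution and standard normal effects whose slopes satisfy $|b-\tilde b|_\infty\ge r_n/C$, and under which the distributions of the observed sample are within $n^{-1/4}$ in total variation.
\end{compactenum}
\end{theorem}

\begin{remarks}
(i) By the usual two-point argument, the minimax risk for $b$ is of exact order $r_n$ for every choice of cluster sizes. Likewise, a band with uniform asymptotic coverage $1-\alpha$ must contain both $b$ and $\tilde b$ with probability at least $1-2\alpha-o(1)$ under the distributions in (ii). Algorithm \ref{al:set} therefore has optimal width up to a constant.

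(ii) With weak dependence, large clusters yield rates that are polynomial in the total sample size. With arbitrary dependence they do not help. The reason is that fine features of $\beta$ can be carried by a shock common to the whole cluster, which the Gaussian effect then hides.
\end{remarks}

The logarithmic rate is the cost of leaving the shape of $\beta$ free. It disappears if $\beta$ is modeled as in Frumento, Bottai, and Fern\'andez-Val (2021), with the effects and the copula still unrestricted. Let
\begin{equation}\label{eq:par}
\B_0=\Bigl\{\beta_\theta=\sum_{j=1}^q\theta_jB_j:\theta\in\Theta\Bigr\}\subset\B,
\end{equation}
where $\Theta\subset\R^q$ is compact and $B_1,\dots,B_q$ are known, linearly independent, $\R^d$-valued functions. Gaussian location-scale models are an example. Write $g_i(\theta)$ for $g_i(\beta_\theta)$ and define $\hat\theta_n$ by $\hat\beta_n=\beta_{\hat\theta_n}$.

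\begin{algorithm}[Wild gradient bootstrap]\label{al:par}\leavevmode
\begin{compactenum}
\item Compute $\hat\Gamma_j=\partial\bar g_n(\hat\theta_n)/\partial\theta_j$, $\hat J=(\langle\hat\Gamma_j,\hat\Gamma_l\rangle)_{j,l}$, and $\hat\zeta_i=(\langle\hat\Gamma_j,g_i(\hat\theta_n)\rangle)_j$.
\item For each draw of the weights, set $\hat\theta_n^*=\hat\theta_n-\hat J^{-1}n^{-1}\sum_{i=1}^nW_i\hat\zeta_i$.
\end{compactenum}
\end{algorithm}

\begin{theorem}\label{th:par}
Suppose Assumptions \ref{as:data}--\ref{as:slope} hold, the clusters are identically distributed, and $\beta\in\B_0$.
\begin{compactenum}[\upshape(i)]
\item If $\B_0$ is compact in $L^1$, then $\int|\hat\beta_n-\beta|\to0$ and $\sup_{\tb\in C_n}\int|\tb-\beta|\to0$ in probability.
\item Suppose $\B_0$ is given by \eqref{eq:par}, $\beta=\beta_\theta$ with $\theta$ interior to $\Theta$, and $b$ is strictly monotone. Let $\Gamma_j=\E\,\partial g_1(\theta)/\partial\theta_j$ and $\zeta_i=(\langle\Gamma_j,g_i(\theta)\rangle)_j$. Then $J=(\langle\Gamma_j,\Gamma_l\rangle)_{j,l}$ is nonsingular and
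\[
\sqrt n(\hat\theta_n-\theta)\leadsto\mathrm N(0,\Omega),\qquad\Omega=J^{-1}\E(\zeta_1\zeta_1^\top)J^{-1}.
\]
Given the data, $\sqrt n(\hat\theta_n^*-\hat\theta_n)$ has the same limit in probability, and its covariance matrix converges in probability to $\Omega$.
\end{compactenum}
\end{theorem}

This theorem places no condition on the distribution of the effects. The nonsingularity of $J$ is part of its conclusion.

\section{Conclusion}\label{s:conc}

Additive cluster-level fixed effects and arbitrary within-cluster dependence can coexist in QR, with as few as two observations per cluster. The coefficient function is identified and admits valid wild bootstrap bands. The optimal nonparametric rate is $\log\log n/\log n$ at every cluster size, and finite-dimensional models are estimable at rate $\sqrt n$.

These results rely on linearity at all quantiles and on a continuous regressor whose slope varies. The criterion is not convex, and I have not studied its computation or its finite-sample behavior. It remains open what happens between Theorems \ref{th:id} and \ref{th:spec}, when a scalar effect has its own quantile-varying coefficient. I also do not address Hagemann's second question, which concerns the jackknife.

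\appendix
\section*{Appendix}
\section{Auxiliary Definitions and Results}

For $\tb\in\B$ and $x=(x_1,x_2)\in\mathcal X^2$, with $x_j=(1,s_j,z_j^\top)^\top$, let
\[
D(\xi;x)=\varphi_\beta(\xi\mid x_1)\varphi_{\tb}(\xi\mid x_2)-\varphi_{\tb}(\xi\mid x_1)\varphi_\beta(\xi\mid x_2).
\]
Let $\rho_n(\xi\mid x)$ be the characteristic function of the effect of the randomly drawn cluster, given that the randomly drawn pair has regressors $x$. By \eqref{eq:cf}, with $w=(w_1,w_2)$,
\begin{equation}\label{eq:rep}
\mu_n(\tb)(\xi,w)=\int e^{\ii w^\top x}\rho_n(\xi\mid x)D(\xi;x)\,d\Pi_n(x).
\end{equation}
For fixed $(z_1,z_2)$, write $a_j=\beta_0+z_j^\top\gamma$ and $\Phi_j(\xi,\omega)=\int e^{\ii(\xi a_j+\omega b)}$. Define $\tilde a_j$ and $\tilde\Phi_j$ from $\tb$ in the same way. These transforms are real analytic on $\R^2$, because elements of $\B$ have an exponential moment. The signed measure
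\[
\Lambda=\operatorname{law}\bigl(a_1(U)+\tilde a_2(V),\,b(U),\,\tilde b(V)\bigr)-\operatorname{law}\bigl(\tilde a_1(U)+a_2(V),\,\tilde b(U),\,b(V)\bigr)
\]
has Fourier transform $\hat\Lambda(\xi,\omega_1,\omega_2)=\Phi_1(\xi,\omega_1)\tilde\Phi_2(\xi,\omega_2)-\tilde\Phi_1(\xi,\omega_1)\Phi_2(\xi,\omega_2)$. Hence
\begin{equation}\label{eq:DL}
D(\xi;x)=\hat\Lambda(\xi,\xi s_1,\xi s_2).
\end{equation}
Below, $C$ is a constant that may change from line to line, and $\lesssim$ and $O(\cdot)$ hide such constants. In the results on rates they depend only on $L,M,\kappa,\Pi_0,\mathcal X,\alpha$, and $\epsilon$.

\begin{lemma}\label{l:cancel}
Suppose Assumption \ref{as:design} holds. Let $H(\xi;x)$ be continuous on $\R\times\mathcal X^2$ and real analytic in $\xi$. If $\int e^{\ii w^\top x}\rho_n(\xi\mid x)H(\xi;x)\,d\Pi_n(x)=0$ almost everywhere on $\Xi$, then for $\Pi_0$-almost every $(z_1,z_2)$ we have $H(\xi;x)=0$ for all $\xi\in\R$ and all $(s_1,s_2)\in\mathcal S_1\times\mathcal S_2$.
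\end{lemma}

\begin{lemma}\label{l:mom}
Fix a bounded set in $\R^3$ and a nondegenerate cube $Q\subset\R^3$. There is a $C$ such that every signed measure $\Lambda$ on the bounded set with total variation at most $2$ satisfies
\[
\Bigl|\int y^j\,d\Lambda(y)\Bigr|\le C^m\bigl(m^m\|\hat\Lambda\|_{L^2(Q)}+m^{-m}\bigr)
\]
for all $m\ge1$ and all multi-indices $j$ of order at most $m$.
\end{lemma}

\begin{lemma}\label{l:stab}
There is a $C_1$ such that, for every member of $\mathcal P_n$, every $\tb\in\B_L$, and every integer $m\ge1$, the bound $\|\mu_n(\tb)\|\le m^{-C_1m}$ implies $|\tb-\beta|_\infty\le C_1/m$.
\end{lemma}

\begin{lemma}\label{l:dev}
Under Assumption \ref{as:data}, $\E\sup_{\tb\in\B_L}\|\bar g_n(\tb)-\mu_n(\tb)\|^2\lesssim1/n$.
\end{lemma}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{l:cancel}]
The integral is continuous on $\Xi$, and it is entire in $w$ because $\mathcal X$ is bounded. It therefore vanishes for all $|\xi|\le1$ and all $w$. By uniqueness of Fourier transforms, for $\Pi_n$-almost every $x$ we have $\rho_n(\xi\mid x)H(\xi;x)=0$ at all rational $\xi\in[-1,1]$. A characteristic function has no zeros near the origin. Hence $H(\cdot\,;x)$ vanishes near zero and, being analytic, everywhere. This also holds for $\Pi_0$-almost every $x$. Fubini's theorem and continuity in $(s_1,s_2)$ finish the proof.
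\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mom}]
Let $T$ be the Taylor polynomial of $\hat\Lambda$ at zero of degree $2m-1$. On $Q$ we have $|\hat\Lambda-T|\le C^m/(2m)!$. Each coefficient of a polynomial of degree at most $2m$ is bounded by $C^m$ times its $L^2(Q)$ norm. To see this, expand it in products of the orthonormal Legendre polynomials of the sides of $Q$, whose coefficients grow at most geometrically in the degree. The coefficient of $t^j$ in $T$ has modulus $|\int y^jd\Lambda|/j!$, and $j!\le m!$. Thus
\[
\Bigl|\int y^jd\Lambda\Bigr|\le m!\,C^m\bigl(\|\hat\Lambda\|_{L^2(Q)}+1/(2m)!\bigr).
\]
Now use $m!\le m^m$ and $m!/(2m)!\le m^{-m}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stab}]
Since $|\tb-\beta|_\infty\le2L$, it suffices to consider large $m$.

\emph{Step 1: from $\mu_n$ to moments.} We have $|\partial_\xi\rho_n|\le M$, so by \eqref{eq:rep} the function $\mu_n(\tb)$ is Lipschitz on $\Xi$ with a bounded constant. As $\Xi$ has dimension $2d+1$, this gives $\sup_\Xi|\mu_n(\tb)|\lesssim\|\mu_n(\tb)\|^{2/(2d+3)}$.

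Let $|\xi|\le\xi_0:=\min\{1/(2M),1/L\}$. Then $\operatorname{Re}\rho_n(\xi\mid x)\ge1/2$. Moreover, $\overline{D(\xi;\cdot)}$ is the difference of two averages of functions $x\mapsto e^{\ii w^\top x}$ with $w\in[-1,1]^{2d}$. Averaging \eqref{eq:rep} over these $w$ yields
\[
\frac\kappa2\int|D(\xi;x)|^2\,d\Pi_0\le\operatorname{Re}\int\rho_n(\xi\mid x)|D(\xi;x)|^2\,d\Pi_n\le2\sup_\Xi|\mu_n(\tb)|.
\]
If $C_1$ is large enough, the right side is $O(m^{-5m})$. Call $(z_1,z_2)$ \emph{good} if the integral of $|D|^2$ over $(\xi,s_1,s_2)\in[0,\xi_0]\times\mathcal S_1\times\mathcal S_2$ is at most $m^{-4m}$. By Markov's inequality, the remaining pairs have $\Pi_0$-probability $O(m^{-m})$.

Fix a good pair. The map $(\xi,s_1,s_2)\mapsto(\xi,\xi s_1,\xi s_2)$ has Jacobian at most one on this box, and its image contains a fixed cube $Q$. By \eqref{eq:DL}, $\|\hat\Lambda\|_{L^2(Q)}\le m^{-2m}$. Lemma \ref{l:mom} then bounds all moments of $\Lambda$ up to order $m$ by $(C/m)^m$.

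Let $f$ be a polynomial of degree less than $m$ with $|f|\le1$ on $[-L,L]$. Its coefficients are at most $C^m$. Integrating $f(y_2)$ and $y_1f(y_2)$ against $\Lambda$ gives, for large $m$,
\begin{equation}\label{eq:poly}
\Bigl|\int f(b)-\int f(\tilde b)\Bigr|+\Bigl|\int\bigl(a_1+\textstyle\int\tilde a_2\bigr)f(b)-\displaystyle\int\bigl(\tilde a_1+\textstyle\int a_2\bigr)f(\tilde b)\Bigr|\le m^{-3}.
\end{equation}
Using $y_3$ instead of $y_2$ gives the same bound with the indices $1$ and $2$ interchanged.

\emph{Step 2: localization.} Let $j$ be the largest odd integer with $4j\le m$ and define
\[
f_m(y)=\Bigl(\frac{\sin(j\arcsin(y/2L))}{jy/2L}\Bigr)^4,\qquad|y|\le2L.
\]
This is a polynomial of degree $4(j-1)$ with $0\le f_m\le1$ and
\[
1\{|y|\le1/m\}\lesssim f_m(y)\lesssim(1+m|y|)^{-4}.
\]
Its primitive $F_m$, normalized by $F_m(-2L)=0$ and $F_m(2L)=1$, satisfies $|F_m(y)-1\{y>0\}|\lesssim(1+m|y|)^{-3}$.

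The distributions $\nu$ and $\tilde\nu$ of $b(U)$ and $\tilde b(U)$ live on intervals in $[-L,L]$ of length at least $1/L$, where their densities lie between $1/L$ and $L$. Applying \eqref{eq:poly} to $F_m(\cdot-t)$ for $|t|\le L$ gives
\begin{equation}\label{eq:kol}
\sup_t|\nu(-\infty,t]-\tilde\nu(-\infty,t]|\lesssim1/m.
\end{equation}

Write $a_1=\lambda\circ b$ and $\tilde a_1=\tilde\lambda\circ\tilde b$. The functions $\lambda$ and $\tilde\lambda$ are Lipschitz with bounded constants and are monotone in the same directions as $b$ and $\tilde b$, respectively. Extend $\tilde\lambda$ by constants outside the range of $\tilde b$. For $t$ in the range of $b$,
\[
\int f_m(y-t)\,d\nu(y)\gtrsim m^{-1},\qquad\int|y-t|f_m(y-t)\,d(\nu+\tilde\nu)(y)\lesssim m^{-2}.
\]
Apply \eqref{eq:poly} to $f_m(\cdot-t)$ and divide by the first of these integrals. Uniformly over such $t$, this yields
\begin{equation}\label{eq:loc}
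\lambda(t)-\tilde\lambda(t)=\int(a_2-\tilde a_2)+O(1/m).
\end{equation}

\emph{Step 3: the coefficients.} By \eqref{eq:lip}, $\lambda$ changes by at least $1/L$ over the range of $b$. If $b$ and $\tilde b$ were monotone in opposite directions, so would $\lambda-\tilde\lambda$, contradicting \eqref{eq:loc} for large $m$. Hence $b$ and $\tilde b$ are the quantile functions of $\nu$ and $\tilde\nu$, or both are these functions evaluated at $1-\tau$. They are Lipschitz, so \eqref{eq:kol} gives $|b-\tilde b|_\infty\lesssim1/m$.

Put $\Delta_j=a_j-\tilde a_j$ and take $t=b(\tau)$ in \eqref{eq:loc}. Uniformly in $\tau$, we obtain $\Delta_1(\tau)=\int\Delta_2+O(1/m)$. By symmetry, $\Delta_2(\tau)=\int\Delta_1+O(1/m)$. Integrating the first relation shows that $\int\Delta_1-\int\Delta_2=O(1/m)$. Therefore
\[
(z_1-z_2)^\top\bigl(\gamma(\tau)-\tilde\gamma(\tau)\bigr)=\Delta_1(\tau)-\Delta_2(\tau)=O(1/m)
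\]
for every good pair. The left side is bounded for the other pairs. Squaring, integrating against $\Pi_0$, and using the rank condition gives $|\gamma-\tilde\gamma|_\infty\lesssim1/m$. Finally, $\beta_0-\tilde\beta_0=\Delta_1-z_1^\top(\gamma-\tilde\gamma)$ is within $O(1/m)$ of a constant and integrates to zero, so it is $O(1/m)$ as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dev}]
Let $G_1(\xi,w_1,w_2)$ be the centered average over clusters of
\[
\binom{c_i}2^{-1}\sum_{k<l}e^{\ii(\xi Y_{ik}+w_1^\top X_{ik}+w_2^\top X_{il})},
\]
and define $G_2$ with $Y_{il}$ in place of $Y_{ik}$. By independence, $\E|G_j|^2\le1/n$ at every point. We have
\[
(\bar g_n-\mu_n)(\tb)(\xi,w_1,w_2)=\int_0^1\Bigl(G_1\bigl(\xi,w_1,w_2+\xi\tb(\tau)\bigr)-G_2\bigl(\xi,w_1+\xi\tb(\tau),w_2\bigr)\Bigr)d\tau.
\]
Use Minkowski's inequality and translate $w$. The norm of this function is at most a constant times the sum of the $L^2$ norms of $G_1$ and $G_2$ on $[-1,1]\times[-1-L,1+L]^{2d}$. This bound does not involve $\tb$, and its second moment is $O(1/n)$.
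\end{proof}

\begin{proof}[Proof of Theorem \ref{th:id}]
We already know that $\mu_n(\beta)=0$. Suppose $\mu_n(\tb)=0$ for some $\tb\in\B$.

\emph{Step 1: removing the effects.} By \eqref{eq:rep}, \eqref{eq:DL}, and Lemma \ref{l:cancel}, for $\Pi_0$-almost every $(z_1,z_2)$ the function $\hat\Lambda$ vanishes on an open subset of $\R^3$. Fix such a pair. Since $\hat\Lambda$ is analytic, $\Lambda=0$. Dropping the third coordinate gives
\begin{equation}\label{eq:two}
\bigl(a_1(U)+\tilde a_2(V),\,b(U)\bigr)\overset d=\bigl(\tilde a_1(U)+a_2(V),\,\tilde b(U)\bigr).
\end{equation}
In particular, $b(U)$ and $\tilde b(U)$ have the same distribution.

\emph{Step 2: the competitor is a convolution of the truth.} Condition both sides of \eqref{eq:two} on the event that the second coordinate is within $1/m$ of $b(\tau_0)$. This event has positive probability. By Assumption \ref{as:slope}(i), the first coordinate on the left converges in distribution to $a_1(\tau_0)+\tilde a_2(V)$ as $m\to\infty$. The first coordinate on the right is distributed as $K_m+a_2(V)$, with $K_m$ independent of $V$. The sequence $K_m$ is therefore tight.

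A subsequential limit of $K_m-a_1(\tau_0)$ is a random variable $K$ whose characteristic function $\chi$ satisfies $\tilde\Phi_2(\xi,0)=\chi(\xi)\Phi_2(\xi,0)$. Insert this into the Fourier transform of \eqref{eq:two}. The analytic function $\Phi_2(\cdot,0)$ has only isolated zeros and can be canceled, which leaves $\tilde\Phi_1(\xi,\omega)=\chi(\xi)\Phi_1(\xi,\omega)$. Thus, with $K$ independent of $U$,
\begin{equation}\label{eq:conv}
\bigl(\tilde a_1(U),\tilde b(U)\bigr)\overset d=\bigl(a_1(U)+K,\,b(U)\bigr).
\end{equation}

\emph{Step 3: $K$ is constant.} Let $h=h_{z_1}$ and $I=I_{z_1}$, and define $\tilde h$ and $\tilde I$ from $\tb$ in the same way. The left side of \eqref{eq:conv} has the graph of $\tilde h$ as its support. Let $\mathcal K$ be the support of $K$. Comparing supports shows that $\tilde I$ is the closure of $I+\mathcal K$ and that
\[
\tilde h(y+t)=h(y)\qquad\text{for all }y\in I,\ t\in\mathcal K.
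\]
Suppose $\mathcal K$ has more than one point. If all distances between its points exceeded the length of $I$, then $I+\mathcal K$ would be closed and disconnected. This is impossible because $\tilde I$ is an interval. Hence there are $t<t'$ in $\mathcal K$ such that $p=t'-t$ is at most the length of $I$. Whenever $y,y+p\in I$,
\[
h(y+p)=\tilde h(y+p+t)=\tilde h(y+t')=h(y).
\]
This contradicts Assumption \ref{as:slope}(ii). So $K$ equals a constant $t$.

For $|s|\le1$, the functions $\tilde a_1+s\tilde b$ and $a_1+t+sb$ are continuous and nondecreasing, and by \eqref{eq:conv} they have the same distribution. They therefore coincide, so $\tilde b=b$ and $\tilde a_1=a_1+t$. Similarly, $\tilde\Phi_2(\xi,0)=e^{\ii t\xi}\Phi_2(\xi,0)$ gives $\tilde a_2=a_2+t$.

\emph{Step 4: conclusion.} Subtracting the last two identities yields $(z_1-z_2)^\top(\tilde\gamma-\gamma)\equiv0$ for $\Pi_0$-almost every $(z_1,z_2)$. The rank condition gives $\tilde\gamma=\gamma$. Then $\tilde\beta_0-\beta_0$ is constant, and it is zero by the normalization.

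Finally, $\mu_n(\cdot)$ depends only on the marginal distributions of the $(X_i,Y_{ik})$. If another specification with coefficient function $\tb\in\B$ generates the same marginals, then $\mu_n(\tb)=0$ and hence $\tb=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spec}]
I drop the index $i$. (i) The function $s\mapsto\E(\int(\eta+sb)^j\mid X)$ is a polynomial of degree at most $j$ in which $s^j$ has coefficient $\int b^j$. Its value at $S_k$ is $\E(Y_k^j\mid X)$. If $j\le c-1$, these $c$ values determine it.

(ii) Condition on $X$ and let $\sigma_k=3+S_k\in[2,4]$. Let $R$ be uniform on $[0,1]$. In the first specification, $\eta(\tau)=R+3\tau$, $b(\tau)=\tau$, and the ranks are independent. Given $R=r$, the outcomes are then independent with densities $f_k(y\mid r)=\sigma_k^{-1}1\{r\le y\le r+\sigma_k\}$.

Take a smooth $\Psi\ge0$, not identically zero, with compact support in $(0,1)^2$. For small $\varepsilon>0$, chosen uniformly in $X$,
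\[
\varrho(v,u)=1+\varepsilon\prod_{k=1}^c(\partial_u-\sigma_k\partial_v)\Psi(v,u)
\]
is a probability density on the unit square. The $k$th operator annihilates functions of $v+\sigma_ku$. Integration by parts therefore shows that each $v+\sigma_ku$ has the same distribution under $\varrho$ as under the uniform density. The marginal density of $u$ is $1+\varepsilon\partial_u^c\int\Psi(v,u)\,dv$, which does not depend on $X$. Let $\tilde b$ be its quantile function. Then
\[
\int\tilde b^c-\int b^c=\varepsilon(-1)^cc!\iint\Psi\ne0.
\]

Let $T(r,u)$ be the conditional $r$-quantile of $v$ given $u$ under $\varrho$. It is smooth, it equals $r$ for $u$ near $0$ or $1$, and $\partial_uT=O(\varepsilon)$. Define $\tilde\eta(\tau)=T(R,\tilde b(\tau))+3\tilde b(\tau)$. This function determines $R=\tilde\eta(0)$. The function $\tilde\eta+S_k\tilde b$ increases from $R$ to $R+\sigma_k$ with derivative $\sigma_k+O(\varepsilon)$. It is thus the quantile function of a density $\tilde f_k(\cdot\mid R)$ on $[R,R+\sigma_k]$ with $\tilde f_k=f_k+O(\varepsilon)$. Because $(T(R,\tilde b(U)),\tilde b(U))$ has density $\varrho$, we have $\int_0^1\tilde f_k(\cdot\mid r)\,dr=\int_0^1f_k(\cdot\mid r)\,dr$.

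In the second specification, let the joint density of the outcomes given $R=r$ be
\[
\prod_{k=1}^cf_k(y_k\mid r)+\sum_{k=1}^c(\tilde f_k-f_k)(y_k\mid r)\prod_{l\ne k}1\{1\le y_l\le2\}.
\]
This is nonnegative for small $\varepsilon$, since $[1,2]\subset[r,r+\sigma_l]$. Its marginals are the $\tilde f_k(\cdot\mid r)$, as the model requires. The sum integrates to zero over $r$, so both specifications give the outcomes the same joint distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boot}]
The functions $g_i=g_i(\beta)$ are independent, centered, and bounded by $2$. Each is Lipschitz on $\Xi$ with a constant at most $C(1+\int|\beta|+c_i^{-1}\sum_k|Y_{ik}|)$, whose expectation is bounded in $i$ and $n$. By Markov's inequality and the Arzel\`a--Ascoli theorem, the $g_i$ are uniformly tight. Let $\Pi^{(m)}$ be the projection on the first $m$ vectors of an orthonormal basis. Tightness and boundedness give
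\begin{equation}\label{eq:tail}
\varepsilon_m:=\sup_{i,n}\E\|g_i-\Pi^{(m)}g_i\|^2\to0\qquad\text{as }m\to\infty.
\end{equation}

Every subsequence has a further subsequence along which the averaged covariances of all coordinates of the $g_i$ converge. It suffices to prove the claims along the latter. By \eqref{eq:tail}, the limits are the covariances of a centered Gaussian element $\mathbb Z$ with $\E\|\mathbb Z-\Pi^{(m)}\mathbb Z\|^2\le\varepsilon_m$ and $\E\|\mathbb Z\|^2=\lim n^{-1}\sum_i\E\|g_i\|^2$.

For fixed $m$, the Lindeberg--Feller theorem gives $n^{-1/2}\sum_i\Pi^{(m)}g_i\leadsto\Pi^{(m)}\mathbb Z$. The sample second moments of the bounded vectors $\Pi^{(m)}g_i$ converge in probability to the same covariance matrix. The same theorem therefore applies to $n^{-1/2}\sum_iW_i\Pi^{(m)}g_i$ given the data, in probability. For both sums, the part removed by the projection has mean square at most $\varepsilon_m$. Let $n\to\infty$ and then $m\to\infty$ in the bounded Lipschitz metric. This shows that $K_n(\beta)\leadsto\|\mathbb Z\|$, and that $K_n^*(\beta)\leadsto\|\mathbb Z\|$ given the data, in probability.

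If $\mathbb Z\ne0$, then $\|\mathbb Z\|^2$ is a nontrivial weighted sum of independent chi-square variables. Its distribution function is continuous and strictly increasing on $(0,\infty)$. Hence $q_n(\beta)$ converges in probability to the $1-\alpha$ quantile of $\|\mathbb Z\|$, and both claims follow. The case $\mathbb Z=0$ is excluded in (ii). In (i) it gives $K_n(\beta)\to0$ in probability, so the coverage tends to one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
(i) The conditional second moment of $K_n^*(\tb)$ is at most $4$. Hence $q_n(\tb)\le2/\sqrt\alpha$, and
\begin{equation}\label{eq:inset}
\|\bar g_n(\tb)\|\le(2/\sqrt\alpha+\epsilon)/\sqrt n\qquad\text{for all }\tb\in C_n.
\end{equation}
By Lemma \ref{l:dev}, the event $\sup_{\B_L}\|\bar g_n-\mu_n\|\le n^{-1/4}$ has probability at least $1-Cn^{-1/2}$. On this event, $\|\bar g_n(\hat\beta_n)\|\le\|\bar g_n(\beta)\|\le n^{-1/4}$. For large $n$, it follows that $\|\mu_n(\tb)\|\le2n^{-1/4}$ for $\tb=\hat\beta_n$ and for all $\tb\in C_n$. Apply Lemma \ref{l:stab} with $m=\lfloor1/(5C_1r_n)\rfloor$, for which $m^{-C_1m}\ge n^{-1/5}$. This gives $|\tb-\beta|_\infty\lesssim r_n$ on the event. Off the event, the error is at most $2L$.

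(ii) Let $m=\lceil3/r_n\rceil$, and take $n$ so large that $m\ge3$. All constants in this part are absolute.

\emph{Step 1: a localized function with vanishing moments.} Define $\delta$ on $[-1,1]$ by
\[
\delta(\cos\vartheta)=t(\vartheta)\sin^4\vartheta,\qquad t(\vartheta)=\Bigl(\frac{\sin(m(\vartheta-\pi/2))}{m\sin(\vartheta-\pi/2)}\Bigr)^2\sin(4m\vartheta),\qquad0\le\vartheta\le\pi,
\]
and set $\delta=0$ elsewhere. Then $|\delta|\le1$. The squared factor is an even trigonometric polynomial in $\vartheta$ of degree $2m-2$. Hence $\delta(\cos\vartheta)$ is a sine polynomial whose frequencies are at least $2m-2>m$. If $f$ is a polynomial of degree less than $m$, then $f(\cos\vartheta)\sin\vartheta$ has frequencies at most $m$. It follows that $\int_{-1}^1f\delta=0$.

The squared factor integrates to $2\pi/m$ over $[0,2\pi]$. Bernstein's inequality states that $\|t'\|_1\le N\|t\|_1$ for trigonometric polynomials of degree at most $N$ (Zygmund 1959, Chapter X). It gives $\|t\|_1+\|t'\|_1+\|t''\|_1\lesssim m$. By the chain rule, $\delta'$ and $\delta''$ are combinations of $t,t',t''$ with bounded coefficients, and $\delta$ and $\delta'$ vanish at $\pm1$. Hence $\|\delta'\|_1+\|\delta''\|_1\lesssim m$.

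On $[\pi/2,\pi/2+\pi/(4m)]$ we have $\delta(\cos\vartheta)\gtrsim\sin(4m\vartheta)\ge0$. The primitive of $\delta$ therefore has sup-norm at least a constant times $1/m$.

\emph{Step 2: the two coefficient functions.} Let $\Delta(u)=\delta(12u-3)-\delta(12u+3)$. For a constant $a\in(0,1/2]$ to be chosen, let $\tilde Q$ be the quantile function of the density $1+a\Delta$ on $[-1/2,1/2]$. Put
\[
\beta(\tau)=(\tau-1/2)(5,1,0,\dots,0)^\top,\qquad\tb(\tau)=\tilde Q(\tau)(5,1,0,\dots,0)^\top.
\]
Since $\int\tilde Q=0$ and $2/3\le\tilde Q'\le2$, both functions belong to $\B_L$. Also, $|b-\tilde b|_\infty$ equals $a$ times the sup-norm of the primitive of $\Delta$, which is at least a constant times $a/m$.

Condition on the regressors of a cluster and let $\sigma_k=5+S_k\in[4,6]$. The error $e_k=Y_k-\eta$ must have density $1/\sigma_k$ on $[-\sigma_k/2,\sigma_k/2]$ under $\beta$. Under $\tb$ it must have density
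\begin{equation}\label{eq:target}
\sigma_k^{-1}\bigl(1+a\delta_k(y-\sigma_k/4)-a\delta_k(y+\sigma_k/4)\bigr),\qquad\text{where }\delta_k(v)=\delta(12v/\sigma_k).
\end{equation}

\emph{Step 3: one expansion for all members of the cluster.} Define $\psi_j$ on $[-1,1]$ by $\psi_j(\cos\vartheta)=\sin j\vartheta$. For $j>m$, $\psi_j$ is orthogonal to all polynomials of degree less than $m$. The function $\delta_k$ is supported in $[-1/2,1/2]$. Expand it as $\delta_k=\sum_j\hat\delta_{kj}\psi_j$, where
\[
\hat\delta_{kj}=\frac2\pi\int_0^\pi\delta_k(\cos\vartheta)\sin(j\vartheta)\,d\vartheta.
\]
For $j\le m$ we have $\hat\delta_{kj}=0$, because $\sin(j\vartheta)/\sin\vartheta$ is a polynomial in $\cos\vartheta$ of degree $j-1$. Two integrations by parts give $|\hat\delta_{kj}|\lesssim m/j^2$. In particular, the series converges uniformly.

The numbers $\pi_j=m/(j(j-1))$, $j>m$, sum to one. We can therefore choose the absolute constant $a$ so small that
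\[
\varrho_k(j):=\frac{8a\hat\delta_{kj}}{\sigma_k\pi_j}\in[-1,1]\qquad\text{for all $k$ and all $j>m$}.
\]

\emph{Step 4: the joint distribution of the errors.} Let $\eta$ be standard normal and independent of the regressors and errors. Draw an index $N$ with probabilities $\pi_j$ and an independent fair sign $\varsigma$. Given $(N,\varsigma)$, draw independent signs $\varsigma_1,\dots,\varsigma_c$ with means $\varsigma\varrho_k(N)$. Also draw a common shock $A$, conditionally independent of these signs. Its conditional density on $[-1,1]$ is $1/2$ under $\beta$ and $(1+\varsigma\psi_N)/2$ under $\tb$.

Now toss a fair coin. On heads, set $e_k=A+\varsigma_k\sigma_k/4$ for all $k$. On tails, draw the $e_k$ independently from the densities $2/\sigma_k-1_{\mathcal W_k}/4$ on $[-\sigma_k/2,\sigma_k/2]$. Here $\mathcal W_k$ is the union of the two intervals of length $2$ centered at $\pm\sigma_k/4$. Since $4\le\sigma_k\le6$, these intervals lie in the support and do not overlap, and the densities are nonnegative.

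Under $\beta$, the density of $e_k$ on heads is $1_{\mathcal W_k}/4$, so its overall density is $1/\sigma_k$. Under $\tb$, its density on heads at a point $y$ of the interval centered at $\pm\sigma_k/4$ is
\[
\tfrac14\E\bigl(1+\varsigma\psi_N(y\mp\sigma_k/4)\bigr)\bigl(1\pm\varsigma\varrho_k(N)\bigr)=\tfrac14\pm\frac{2a}{\sigma_k}\delta_k(y\mp\sigma_k/4).
\]
Its overall density is therefore \eqref{eq:target}. Both distributions belong to $\mathcal P_n$.

\emph{Step 5: total variation.} The regressors, the coin, $N$, and all signs have the same joint distribution under both specifications. Condition on them. On tails, the two distributions of the outcomes agree. On heads, the entire outcome vector is a fixed function of the scalar $\eta+A$.

Let $\phi$ be the standard normal density. Expand $\phi(y-v)$ in $v$ to order $m-1$ and use the orthogonality of $\psi_N$. The Hermite polynomial of degree $m$ has second moment $m!$ under $\phi$, so $\|\phi^{(m)}\|_1\le\sqrt{m!}$. This gives
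\[
\int\Bigl|\int_{-1}^1\phi(y-v)\psi_N(v)\,dv\Bigr|\,dy\le\frac{2\|\phi^{(m)}\|_1}{m!}\le\frac2{\sqrt{m!}}.
\]
The total variation distance for one cluster is thus at most $1/\sqrt{m!}$, whatever its size. For the sample it is at most $n/\sqrt{m!}=n^{-1/2+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:par}]
Here $\mu=\mu_n$ and $\Pi_n$ do not depend on $n$.

(i) We have $\|g_i(\tb)-g_i(\tb')\|\le C\int|\tb-\tb'|$, and $\E\|\bar g_n(\tb)-\mu(\tb)\|^2\le4/n$ for each $\tb$. Covering $\B_0$ by finitely many small $L^1$ balls gives $\sup_{\B_0}\|\bar g_n-\mu\|\to0$ in probability. By continuity, compactness, and Theorem \ref{th:id}, $\|\mu\|$ is bounded away from zero on $\B_0$ outside any $L^1$ neighborhood of $\beta$. The claims follow from $\|\bar g_n(\hat\beta_n)\|\le\|\bar g_n(\beta)\|$ and \eqref{eq:inset}.

(ii) Since $\Theta$ has an interior point, each $B_j$ is a multiple of a difference of elements of $\B$. It is therefore continuous, has an exponential moment, and has a first coordinate that integrates to zero. In particular, the first two derivatives of $\theta\mapsto g_i(\theta)$ are bounded by constants.

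I first show that $J$ is nonsingular. Suppose $\sum_jt_j\Gamma_j=0$ and write $\sum_jt_jB_j=(\dot\beta_0,\dot b,\dot\gamma^\top)^\top$. Let $\dot a_j=\dot\beta_0+z_j^\top\dot\gamma$ for $j=1,2$. Differentiate \eqref{eq:rep} at $\tb=\beta$ in this direction and apply Lemma \ref{l:cancel} to the derivative of $D$. Then continue analytically as in Step 1 of the proof of Theorem \ref{th:id}. For $\Pi_0$-almost every $(z_1,z_2)$ and all $(\xi,\omega_1,\omega_2)\in\R^3$, we get
\[
\E\Bigl[\bigl(\xi\dot a_1(U)-\xi\dot a_2(V)+\omega_1\dot b(U)-\omega_2\dot b(V)\bigr)e^{\ii(\xi a_1(U)+\xi a_2(V)+\omega_1b(U)+\omega_2b(V))}\Bigr]=0.
\]
Setting $\xi=\omega_2=0$ shows that $\int\dot b\,e^{\ii\omega_1b}=0$ for all $\omega_1\ne0$, and hence for all $\omega_1$. Since $b$ is injective, $\dot b=0$. Next divide the display by $\xi$ and let $\xi\to0$. The same uniqueness argument in two dimensions gives $\dot a_1(u)=\dot a_2(v)$ for all $u,v$. The rank condition now yields $\dot\gamma=0$. Then $\dot\beta_0$ is constant and hence zero. By linear independence, $t=0$.

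By (i), $\hat\theta_n\to\theta$ in probability. Hence $\hat\Gamma_j\to\Gamma_j$ in probability, and the first-order conditions $\langle\hat\Gamma_j,\bar g_n(\hat\theta_n)\rangle=0$ hold with probability tending to one. Taylor's theorem gives
\[
\bar g_n(\hat\theta_n)=\bar g_n(\theta)+\sum_l(\Gamma_l+o_{\Prob}(1))(\hat\theta_n-\theta)_l,
\]
and $\sqrt n\|\bar g_n(\theta)\|=O_{\Prob}(1)$. Therefore
\[
\sqrt n(\hat\theta_n-\theta)=-J^{-1}n^{-1/2}\sum_{i=1}^n\zeta_i+o_{\Prob}(1).
\]
The $\zeta_i$ are iid, bounded, and centered, so the normal limit follows. Finally, $\hat J\to J$ and $\max_i|\hat\zeta_i-\zeta_i|\to0$ in probability. The bootstrap covariance matrix $\hat J^{-1}(n^{-1}\sum_i\hat\zeta_i\hat\zeta_i^\top)\hat J^{-1}$ thus converges in probability to $\Omega$. The Lindeberg--Feller theorem, applied given the data, completes the proof.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

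Arellano, M. and S. Bonhomme (2016). Nonlinear panel data estimation via quantile regressions. \emph{Econometrics Journal} 19, C61--C94.

Arellano, M., A. Higgins, and M. Weidner (2026). Quantile methods in large panels with fixed effects. Preprint, arXiv:2610.38665.

Beran, R. and P. Hall (1992). Estimating coefficient distributions in random coefficient regressions. \emph{Annals of Statistics} 20, 1970--1984.

Bierens, H. J. (1982). Consistent model specification tests. \emph{Journal of Econometrics} 20, 105--134.

Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80, 1337--1385.

Canay, I. A. (2011). A simple approach to quantile regression for panel data. \emph{Econometrics Journal} 14, 368--386.

Carrasco, M. and J.-P. Florens (2000). Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory} 16, 797--834.

Chernozhukov, V., I. Fern\'andez-Val, S. Hoderlein, H. Holzmann, and W. Newey (2015). Nonparametric identification in panels using quantiles. \emph{Journal of Econometrics} 188, 378--392.

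Chiang, H. D. and W. B. Wu (2026). Bias correction and inference for panel quantile regression. Preprint, arXiv:2610.36443.

Frumento, P., M. Bottai, and I. Fern\'andez-Val (2021). Parametric modeling of quantile regression coefficient functions with longitudinal data. \emph{Journal of the American Statistical Association} 116, 783--797.

Galvao, A. F., J. Gu, and S. Volgushev (2020). On the unbiased asymptotic normality of quantile regression with fixed effects. \emph{Journal of Econometrics} 218, 178--215.

Hagemann, A. (2017). Cluster-robust bootstrap inference in quantile regression models. \emph{Journal of the American Statistical Association} 112, 446--456. arXiv:1407.7166.

Hausman, J., H. Liu, Y. Luo, and C. Palmer (2021). Errors in the dependent variable of quantile regression models. \emph{Econometrica} 89, 849--873.

Kato, K., A. F. Galvao, and G. V. Montes-Rojas (2012). Asymptotics for panel quantile regression models with individual effects. \emph{Journal of Econometrics} 170, 76--91.

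Khan, S. and E. Tamer (2026a). Identification in linear quantile panel models. Preprint, arXiv:2609.10925.

Khan, S. and E. Tamer (2026b). Stationary errors and quantile regression in short panels. Preprint, arXiv:2608.08750.

Koenker, R. (2004). Quantile regression for longitudinal data. \emph{Journal of Multivariate Analysis} 91, 74--89.

Meister, A. (2007). Deconvolving compactly supported densities. \emph{Mathematical Methods of Statistics} 16, 63--76.

Ponomareva, M. (2011). Identification in quantile regression panel data models with fixed effects and small $T$. Working paper, University of Western Ontario.

Rosen, A. M. (2012). Set identification via quantile restrictions in short panels. \emph{Journal of Econometrics} 166, 127--137.

Wu, Y. and P. Yang (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Annals of Statistics} 48, 1981--2007.

Zygmund, A. (1959). \emph{Trigonometric Series}, 2nd ed., Volume II. Cambridge University Press.
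\endgroup

\end{document}
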